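\documentclass[prl,twocolumn,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}
\title{Quantum Teleportation of Arbitrary Optical Gates\\
with Two Rounds of Homodyne Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that every optical quantum gate can be teleported,
  deterministically and to any accuracy, with a gate-independent state
  prepared off-line, two rounds of homodyne detection and a final
  displacement.  The outcome of the first round selects one of two
  quadratures at each detector of the second.  Two rounds are optimal:
  with arbitrary ancillas and Gaussian feed-forward, one round reaches
  exactly the third level of the Clifford hierarchy, which excludes
  the Kerr gate.  The two-round resource is very large, but a third
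  round makes its number of modes polynomial in the energy and the
  inverse error.  Inefficient detectors and qubit gates are also
  treated.
\end{abstract}
\maketitle

Optical quantum computation needs nonlinear gates, and these are lossy
or probabilistic when applied directly to light that carries
data~\cite{KLM01,GKP01}.  Gate teleportation~\cite{Got99} moves the
nonlinearity into an ancilla state, which can be prepared off-line by
repeated trials.  The data then meet only simple measurements and
corrections.  The price is feed-forward: whenever one measurement must
wait for the result of another, the light has to be stored.  It is
therefore natural to ask how many rounds of measurement a gate really
requires.

Bartlett and Munro~\cite{BM03} used continuous-variable quantum
teleportation (CVQT)~\cite{Bra98} to implement any gate in the third
level $\mathcal{C}_3$ of the Clifford hierarchy, with one round of
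homodyne detection and conditional squeezing.  Other gates are reached
by iteration or by products of $\mathcal{C}_3$
gates~\cite{Llo99,Sef11}.  The direct constructions of Marek \emph{et
  al.}~\cite{Mar18} and Hanamura \emph{et al.}~\cite{Han24} implement
a quadrature phase gate of degree $k$ in $k-2$ successive adaptive
steps.  They treat general Hamiltonians by product formulas, so that
the number of rounds grows with the accuracy.  Iterating the hierarchy
does not avoid this, because Admiral and Crann~\cite{Adm26} have shown
that the Kerr evolution lies in none of its levels.

For qubits, Nehoran, Slote and Yuen~\cite{NSY26} recently proved that
every unitary has a constant-depth circuit with fan-out, and
Cao~\cite{Cao26} gave an exact implementation with a constant number
of feed-forward rounds (see also~\cite{Ans26}).  These circuits apply
non-Clifford gates to the data, and they do not determine the least
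number of rounds when only Clifford operations are available on-line.
Port-based teleportation~\cite{Ish08} needs a single round, but its
measurement is a difficult nonlinear operation.

In this Letter, we determine the least number of rounds for every
optical unitary.  It is zero for Gaussian gates, one for the remaining
gates of $\mathcal{C}_3$, and \emph{two for all others}.  The
two-round scheme implements any quantum channel from one fixed
resource state, and it uses no in-line squeezing and no adjustable
interferometer.  It rests on an encoding after which any measurement,
chosen later, can be carried out by simultaneous single-qubit $X$ and
$Z$ measurements.  We then give a three-round scheme with polynomially
many modes, and show that inefficient detectors in the second round
can be tolerated.  Throughout, we count on-line operations and allow
the off-line state to be arbitrary.

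We first fix the setting.  For $n$ modes with
$[\hat q_j,\hat p_k]=\mathrm{i}\delta_{jk}$, the Pauli group
$\mathcal{C}_1$ consists of the displacements $R(\xi)$,
$\xi\in\mathbb{R}^{2n}$, with arbitrary phases.  The higher levels are
$\mathcal{C}_k=\{U\,|\,U\mathcal{C}_1U^\dag\subseteq\mathcal{C}_{k-1}\}$,
and $\mathcal{C}_2$ is the group of Gaussian unitaries.  A
\emph{protocol} begins by appending finitely many ancilla modes in any
state.  Each \emph{round} is a Gaussian unitary followed by
simultaneous homodyne measurements of some modes.  At the end, one
more Gaussian unitary is applied and all but $n$ modes are discarded.
Each unitary may depend on all earlier outcomes, and there is no
postselection.  A gate \emph{can be teleported in $r$ rounds} if a
sequence of $r$-round protocols converges to it, in trace norm, on
every input state.  The \emph{error} between two channels is half
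their diamond distance.

In CVQT, the input and one half of $n$ two-mode squeezed vacua undergo
a Bell measurement, made with beamsplitters and homodyne detectors.
The outcome $m$ conditions a displacement $R(m)$ of the other half.
The resulting channel $\mathcal{N}_v$ is a random Gaussian
displacement with variance $v$ in each quadrature, and $v\to0$ as the
squeezing grows~\cite{Bra98}.  If $\rho$ has mean photon number at
most $E$, and is possibly entangled with a reference, then
\begin{equation}
  \label{eq:noise}
  \tfrac12\|\mathcal{N}_v(\rho)-\rho\|_1\le\sqrt{v(2E+n)}\,.
\end{equation}
To see this, purify $\rho$ to $\psi$ and write
$R(\xi)=e^{\mathrm{i}H_\xi}$.  Then
$\|R(\xi)\psi-\psi\|\le\|H_\xi\psi\|$, and the mean of
$\|H_\xi\psi\|^2$ is $v\sum_j\langle\hat q_j^2+\hat p_j^2\rangle$.

If $U\in\mathcal{C}_3$, one can apply $U$ off-line to the second half
of the squeezed vacua and replace $R(m)$ by the Gaussian unitary
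$UR(m)U^\dag$.  This is the one-round scheme of Ref.~\cite{BM03}.  We
now show that no choice of ancilla extends its reach: \emph{a unitary
  can be teleported in zero rounds only if it is in $\mathcal{C}_2$,
  and in one round only if it is in $\mathcal{C}_3$.}

Suppose first that zero-round channels $\Gamma_l$ converge to a
unitary $W$.  A Gaussian unitary maps displacements to displacements,
so in the Heisenberg picture $\Gamma_l^\dag(R(\xi))=f_lR(\xi_l)$,
where $|f_l|\le1$ is an expectation value in the ancilla.  These
operators converge weakly to the unitary $W^\dag R(\xi)W$.
Displacements tend weakly to zero when their arguments diverge, so the
$\xi_l$ are bounded.  Passing to a convergent subsequence gives
$W^\dag R(\xi)W\in\mathcal{C}_1$ for each $\xi$.  Hence
$W\in\mathcal{C}_2$.

Now let one-round protocols converge to $U$.  We may take the ancillas
$\varphi_l$ to be pure and the measured quadratures to be positions.
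Protocol $l$ is the isometry $V_l\psi=C_lG_l(\psi\otimes\varphi_l)$
followed by a trace over the measured and discarded modes, where $G_l$
is the first Gaussian unitary and
$C_l=\int\mathrm{d}m\,\ket m\bra m\otimes G_l(m)$ is the
feed-forward.  The limiting outputs are pure, so there are unit
vectors $e_l$ with
\begin{equation}
  \label{eq:decouple}
  \|V_l\psi-U\psi\otimes e_l\|\to0 .
\end{equation}
Comparing two inputs with their sum shows that the same $e_l$ serve
for all $\psi$.

Fix a displacement $R$ of the input and put $W=URU^\dag$.  The
operator $G_lRG_l^\dag$ is a displacement, which shifts the measured
positions by some $m_l$.  Therefore $V_lR=B_lV_l$, where
\begin{displaymath}
  B_l=C_lG_lRG_l^\dag C_l^\dag
  =\int\mathrm{d}m\,\ket{m+m_l}\bra m\otimes G'_l(m)
\end{displaymath}
and each $G'_l(m)$ is a Gaussian unitary.  Applying
Eq.~(\ref{eq:decouple}) to $\psi$ and to $R\psi$ gives
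$\|B_l(\phi\otimes e_l)-W\phi\otimes e_l\|\to0$ for every
$\phi=U\psi$.  Thus the channels that append $e_l$, apply $B_l$ and
trace out the appended modes converge to $W$.  Writing
$e_l=\int\mathrm{d}m\,\ket m\otimes e_l(m)$, we see that each of these
channels is a mixture over $m$ of zero-round channels.

Take a dense sequence of unit vectors $\phi_k$.  The infidelity
$\sum_k2^{-k}[1-\bra{W\phi_k}\Gamma(\ket{\phi_k}\bra{\phi_k})\ket{W\phi_k}]$
is affine in the channel $\Gamma$, so some member of each mixture does
at least as well as the mixture.  These members converge to $W$.  By
the zero-round case $W\in\mathcal{C}_2$, and since $R$ was arbitrary,
$U\in\mathcal{C}_3$.

This is a severe restriction, since every gate of $\mathcal{C}_3$ is
the exponential of a cubic polynomial in the positions, up to Gaussian
unitaries on either side~\cite{Adm26}.  As an example, take the Kerr
gate $U_\theta=\exp(\mathrm{i}\theta\,\hat a^{\dag2}\hat a^2)$ and put
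$\omega=e^{2\mathrm{i}\theta}$.  It fixes the vacuum, so if it lay in
$\mathcal{C}_3$ it would send a coherent state $\ket\alpha$,
$\alpha\ne0$, to a Gaussian state.  The Bargmann function
$\sum_k\omega^{k(k-1)/2}(\alpha z)^k/k!$ would then have the form
$\exp(\alpha z+c\alpha^2z^2/2)$.  The coefficients of $z^2$ and $z^3$
give $\omega=1+c$ and $\omega^3=1+3c$, so that
$(\omega-1)^2(\omega+2)=0$.  Hence every Kerr gate other than the
identity needs at least two rounds.

We now come to our main result.  \emph{For any $n$, $v>0$ and
  $\epsilon>0$ there is a state $\ket\Phi$, with finitely many modes
  and bounded photon number, such that for every $n$-mode channel
  $\Lambda$ the following protocol implements
  $\mathcal{N}_v\circ\Lambda\circ\mathcal{N}_v$ with error at most
  $\epsilon$.}
\begin{enumerate}
\item \emph{Make the CVQT Bell measurement on the input and $n$ modes
    of $\ket\Phi$, with outcome $m$.}
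\item \emph{Keep $n$ further modes of $\ket\Phi$ as the output.
    Measure all the others at once, each in $\hat q$ or in $\hat p$,
    in a pattern determined by $\Lambda$ and $m$.}
\item \emph{Displace the output by an amount computed from $\Lambda$,
    the outcomes and a random number.}
\end{enumerate}
The random number can come from one more homodyne detector.  By
Eq.~(\ref{eq:noise}) and the triangle inequality, the output is within
trace distance $\epsilon+2\sqrt{v(2E+n)}$ of $\Lambda(\rho)$ whenever
$\rho$ and $\Lambda(\rho)$ have mean photon number at most $E$.  Since
$\mathcal{N}_v$ tends to the identity on every state, every gate can
be teleported in two rounds.

The proof starts by turning the gate into a measurement, as in
measurement-only computation~\cite{Nie03}.  Consider five blocks of
$n$ modes, with the input in block 1 and two-mode squeezed vacua in
blocks 2,3 and in blocks 4,5.  Teleporting from 1 to 3, applying
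$\Lambda$ and teleporting from 3 to 5 gives
$\mathcal{N}_v\circ\Lambda\circ\mathcal{N}_v$.  The displacement
$R(m)$, the channel $\Lambda$ and the second Bell measurement together
form one generalized measurement (POVM) $M^{\Lambda,m}$ on blocks 3
and 4.  Its outcome $z$ is used only for the final displacement
$R(z)$.  Truncating the squeezed vacua in photon number causes an
arbitrarily small error, independent of $\Lambda$ and of the input,
and confines blocks 3 and 4 to a space $\mathbb{C}^D$.

These two blocks belong to the off-line state, so we may encode them
in any way we like.  The obstacle is that the encoding must be chosen
before $m$ is known.  It is removed by the following statement.
\emph{For any $D$ and $\epsilon>0$ there is an isometry $V$ from
  $\mathbb{C}^D$ to a finite register of qubits such that every POVM
  on $\mathbb{C}^D$ is reproduced, with error at most $\epsilon$, by
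  measuring each qubit in $X$ or $Z$ and processing the results
  classically.  The bases depend only on the POVM.}

We build $V$ in four steps.  The first two remove the adaptivity from
a sequence of classical questions.  They are in the spirit of
randomized encodings and garbled circuits~\cite{IK00,BY20}, and of
selective teleportation~\cite{Fow12}, but they must also preserve
coherence between the unread inputs.  The third step uses interference
between paired basis states, as in the hidden matching
problem~\cite{BJK08}.

The first step is a switch.  Write $\ket u$ and $\ket{\tilde u}$,
$u\in\{0,1\}$, for the eigenstates of $Z$ and $X$.  For a bit $c$,
define an isometry from one qubit to three by
\begin{equation}
  \label{eq:switch}
  T_c\ket y=\frac1{\sqrt2}\sum_{r=0}^1
  \ket{y\oplus r}\ket{\tilde r}\ket{cr}\,.
\end{equation}
Direct substitution gives
\begin{align}
  \bra{\tilde u_1\tilde u_2\tilde u_3}T_c
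  &=\tfrac12(-1)^{u_1u_2+cu_2u_3}\bra{\tilde u_1}\,,\label{eq:off}\\
  \bra{u_1u_2u_3}T_0
  &=\tfrac1{\sqrt2}\,\delta_{u_3,0}(-1)^{u_1u_2}\bra{\tilde u_2}\,,
  \label{eq:on0}\\
  \bra{u_1u_2u_3}T_1
  &=\tfrac12(-1)^{u_2u_3}\bra{u_1\oplus u_3}\,.\label{eq:on1}
\end{align}
Measuring all three qubits in $X$ thus measures the original qubit in
$X$, and $c$ affects only a sign.  Measuring all three in $Z$ measures
it in $X$ if $c=0$, and in $Z$ if $c=1$.

The second step applies the switch to a decision tree.  Let $N$ be a
power of two, and let $x=(x_1,\dots,x_t)$ with
$x_j\in\{0,1\}\times\{1,\dots,N\}$.  A \emph{tree} asks for a function
$b_1=F(x_1)$, then for a function $b_2=F_{b_1}(x_2)$, and so on.  Each
answer lies in $\{1,\dots,N\}$ and each question may depend on all
earlier answers.  We call $b(x)=(b_1,\dots,b_t)$ the \emph{leaf} of
$x$.  A \emph{product sign} is a function $\prod_j\chi_j(x_j)$ with
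each $\chi_j$ taking values $\pm1$.

We claim that for each tree there are unit vectors $\ket{\gamma(x)}$
on $L_t$ qubits such that, for every bit string $u$,
\begin{align}
  \ip{\tilde u}{\gamma(x)}&=\lambda_u\,\chi_u(x)\,,\label{eq:treeoff}\\
  \ip{u}{\gamma(x)}&=\lambda'_u\,\chi'_u(x)\,\delta_{b(x),b_u}\,.
  \label{eq:treeon}
\end{align}
Here $\chi_u$ and $\chi'_u$ are product signs, and the numbers
$\lambda_u,\lambda'_u$ and the leaf $b_u$ do not depend on $x$.  In
words, $X$ measurements reveal nothing about $x$, and $Z$ measurements
reveal its leaf and nothing more.

The proof is by induction, with no qubits and $\gamma=1$ for $t=0$.
Let $\gamma_\beta$ belong to the subtree that follows the answer
$b_1=\beta$.  Put $c_\beta=\delta_{\beta,F(x_1)}$ and
\begin{equation}
  \label{eq:gamma}
  \ket{\gamma(x)}=\ket{F(x_1)}\otimes\bigotimes_{\beta=1}^N
  T_{c_\beta}^{\otimes L_{t-1}}\ket{\gamma_\beta(x_2,\dots,x_t)}\,,
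\end{equation}
with $F(x_1)$ written in binary.  In the $X$ basis, the first factor
and the switches contribute a constant and a sign that depends on $x$
only through $x_1$.  By Eq.~(\ref{eq:off}), they leave an $X$-basis
amplitude of each $\gamma_\beta$, at a string fixed by $u$.  This
gives Eq.~(\ref{eq:treeoff}).  In the $Z$ basis, the first factor
gives $\delta_{F(x_1),\beta^*}$ for some $\beta^*$ fixed by $u$, and
this fixes all the $c_\beta$.  By Eqs.~(\ref{eq:on0})
and~(\ref{eq:on1}), what remains is a constant, a $Z$-basis amplitude
of $\gamma_{\beta^*}$ and an $X$-basis amplitude of every other
$\gamma_\beta$.  This gives Eq.~(\ref{eq:treeon}).  The number of
qubits satisfies $L_t=\log_2N+3NL_{t-1}$, so $L_1=\log_2N$ and
$L_t\le(4N)^t$.

The third step encodes a finite list of projective measurements on a
space $\mathbb{C}^d$.  For $0<\delta\le1/2$ we need unitaries
$g_1,\dots,g_N$, with $\log N=O(d^2\log(1/\delta))$, such that every
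unitary $h$ has a permutation $\pi_h$ with
\begin{equation}
  \label{eq:match}
  \frac1N\sum_{i=1}^N\|g_{\pi_h(i)}-hg_i\|^2\le\delta^2
\end{equation}
in operator norm.  To obtain them, put $\kappa=\delta/3$.  By the
usual volume bound, $\mathrm{U}(d)$ splits into
$\ell\le(1+2/\kappa)^{2d^2}$ cells, each within distance $\kappa$ of a
unitary center.  Let $N$ be the least power of two with
$N\ge4\ell/\kappa^2$.  Running through the cells in order, recut them
into sets $Q_1,\dots,Q_N$ of Haar measure $1/N$, of which at most
$\ell$ meet more than one cell.  Let $g_i$ be the center of a cell
meeting $Q_i$, and write $[g]=g_i$ for $g\in Q_i$.  Then
$\int\|[g]-g\|^2\mathrm{d}g\le\kappa^2+4\ell/N\le2\kappa^2$, and
invariance of the measure gives
\begin{displaymath}
  \int\|[hg]-h[g]\|^2\,\mathrm{d}g\le8\kappa^2\le\delta^2 .
\end{displaymath}
The left side equals $N^{-1}\sum_{i,i'}p_{ii'}\|g_{i'}-hg_i\|^2$,
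where $p_{ii'}$ is $N$ times the measure of $Q_i\cap h^{-1}Q_{i'}$.
The matrix $p$ is doubly stochastic, hence a mixture of permutations
by Birkhoff's theorem.  One of them satisfies Eq.~(\ref{eq:match}).

A projective measurement with outcomes $s\in\{0,1\}^t$ is given by
commuting observables $A_1,\dots,A_t$ with eigenvalues $\pm1$.  Its
projectors are
\begin{equation}
  \label{eq:proj}
  P_s=2^{-t}\sum_{a\in\{0,1\}^t}(-1)^{s\cdot a}A^a ,\quad
  A^a=A_1^{a_1}\cdots A_t^{a_t}.
\end{equation}
We attach a tree to it as follows.  Given the answers
$b_1,\dots,b_{j-1}$, put
\begin{equation}
  \label{eq:frames}
  w_{j-1}=g_{b_1}\cdots g_{b_{j-1}}\,,\qquad
  h_j=w_{j-1}^\dag A_jw_{j-1}\,,
\end{equation}
with $w_0=I$.  Divide the possible values of $x_j$ into the $N$ pairs
$\{(0,i),(1,\pi_{h_j}(i))\}$, and let $b_j$ be the label $i$ of the
pair containing $x_j$.  Each leaf $b$ then consists of $2^t$ strings
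$x(b,a)$, where $a_j$ is the first entry of $x_j$.

For a list of $K$ such measurements, let $\gamma_1,\dots,\gamma_K$ be
the vectors of their trees.  For $x_j=(a_j,i_j)$ write
$g(x)=g_{i_1}\cdots g_{i_t}$.  The encoding is $V=(J\otimes I)V_0$,
where
\begin{align}
  V_0\ket\psi&=(2N)^{-t/2}\sum_x\ket x\otimes g(x)^\dag\ket\psi\,,
  \label{eq:V0}\\
  J\ket x&=\ket x\ket{\gamma_1(x)}\cdots\ket{\gamma_K(x)}\,.
  \label{eq:J}
\end{align}
Both maps are isometries, and all registers are stored in qubits.  To
perform measurement $k$, \emph{measure the qubits of $\gamma_k$ in $Z$
  and all others in $X$.}  The results from the last factor of
Eq.~(\ref{eq:V0}) are ignored.

To verify this rule, let $\bra o$ be any outcome on the qubits
produced by $J$.  By Eqs.~(\ref{eq:treeoff}) and~(\ref{eq:treeon}),
$\bra oJ\ket x$ is a constant times a product sign on one leaf $b$ of
tree $k$, and vanishes elsewhere.  On a leaf, each $x_j$ takes two
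values labeled by $a_j$, so a product sign has the form
$\pm(-1)^{s\cdot a}$.  Thus $o$ determines $b$ and $s$ such that
$\bra oJ=\mu_o\bra{b,s}$, where
\begin{displaymath}
  \ket{b,s}=2^{-t/2}\sum_a(-1)^{s\cdot a}\ket{x(b,a)}\,.
\end{displaymath}
These vectors form an orthonormal basis.  Since $J^\dag J=I$, the
weights $|\mu_o|^2$ belonging to each pair $(b,s)$ sum to one.  The
rule therefore measures the first factor of Eq.~(\ref{eq:V0}) exactly
in this basis, and we report $s$.

Now compare $V_0$ with the isometry $V'$ obtained by replacing
$g(x(b,a))$ with $A^aw_t$, where $w_t=g_{b_1}\cdots g_{b_t}$.
Equation~(\ref{eq:proj}) gives
\begin{displaymath}
  (\bra{b,s}\otimes I)V'=N^{-t/2}\,w_t^\dag P_s\,.
\end{displaymath}
Summing the corresponding POVM elements over $b$ gives $P_s$, so $V'$
would yield the desired measurement exactly.  By
Eq.~(\ref{eq:frames}), $h_j^{a_j}g_{b_j}=w_{j-1}^\dag A_j^{a_j}w_j$,
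and the product telescopes:
\begin{displaymath}
  A^aw_t=(h_1^{a_1}g_{b_1})\cdots(h_t^{a_t}g_{b_t})\,.
\end{displaymath}
Comparing this with $g(x(b,a))$ factor by factor,
\begin{displaymath}
  \|g(x(b,a))-A^aw_t\|\le\sum_{j=1}^t
  \|g_{\pi_{h_j}(b_j)}-h_jg_{b_j}\|\,.
\end{displaymath}
For uniformly random $b$, the unitary $h_j$ is independent of $b_j$,
so Eq.~(\ref{eq:match}) bounds the root mean square of each term by
$\delta$.  Hence $\|V_0-V'\|\le t\delta$, and each of the $K$
measurements is reproduced with error at most $t\delta$.  The register
has
\begin{equation}
  \label{eq:size}
  t\log_2(2N)+KL_t+\lceil\log_2d\rceil
\end{equation}
qubits.

The fourth step passes from a finite list to all POVMs on
$\mathbb{C}^D$.  Any such POVM can be written as
$M(\mathrm{d}z)=D\tau(z)\mu(\mathrm{d}z)$, where
$\mu=\mathrm{Tr}\,M/D$ is a probability measure and $\tau(z)$ is a
density matrix.  Fix a partition of the density matrices into at most
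$2^t$ cells of operator-norm diameter at most $\epsilon/D$.  Measure
only the cell containing $\tau(z)$, and then draw $z$ from $\mu$
conditioned on that cell.  This replaces $\tau(z)$ by its mean over
the cell, at an error of at most $\epsilon/2$.  The POVMs with $2^t$
outcomes form a compact set, so a fixed finite list approximates all
of them to within $\epsilon/4$.  After an ancilla of dimension $2^t$
is appended, each member of the list becomes a projective measurement
on $\mathbb{C}^d$, $d=2^tD$, by Naimark's theorem.  The third step
with $t\delta=\epsilon/4$ completes the construction of $V$.

It remains to store each qubit in a mode, for which we use modular
variables~\cite{GKP01,Ket16}.  Put
$Z_q=\mathrm{sgn}\cos(\sqrt\pi\,\hat q)$ and
$X_p=\mathrm{sgn}\cos(\sqrt\pi\,\hat p)$.  The Fourier series of $X_p$
contains only translations of $\hat q$ by odd multiples of $\sqrt\pi$,
and each of these reverses $Z_q$.  The two observables therefore
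anticommute.  If $\ket0$ is any normalized state with
$Z_q\ket0=\ket0$, and $\ket1=X_p\ket0$, then binned measurements of
$\hat q$ and $\hat p$ act on the span of these states exactly as $Z$
and $X$.

The state $\ket\Phi$ is obtained by applying $V$ to blocks 3 and 4,
storing the qubits in modes, and truncating the result at a
sufficiently large photon number.  The second round reproduces
$M^{\Lambda,m}$ for each $m$.  The pattern and the processing can be
chosen measurably in $m$, because the partition and the list are fixed
and finite.  The errors from $V$ and from the two truncations can each
be made less than $\epsilon/3$, uniformly in $\Lambda$, $m$ and the
input.  This proves the main result.

We next consider the size of the resource, for fixed $n$ and for
inputs and target outputs of mean photon number at most $E$, with
$E\ge1$.  On such states, CVQT with error $\epsilon$ needs only a
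photon-number cutoff and a set of outcome values whose sizes are
polynomial in $E/\epsilon$.  Indeed, Eq.~(\ref{eq:noise}) allows $v$
of order $\epsilon^2/E$, and a cutoff of order
$v^{-1}\log(1/\epsilon)$ then suffices.  The outcome has second moment
$O(E+1/v)$, so Chebyshev's inequality confines it to a box of
polynomial size.  Rounding it to a grid of spacing
$O(\epsilon/\sqrt E)$ costs $O(\epsilon)$, by the estimate used for
Eq.~(\ref{eq:noise}).

With both teleportations rounded in this way, a given gate needs only
polynomially many POVMs, each on polynomial dimension $D$ and with a
polynomial number $S$ of outcomes.  Equation~(\ref{eq:size}) then
bounds the number of modes by $\exp[\mathrm{poly}(E/\epsilon)]$.  The
gate-independent state that we constructed is larger still.

One further round removes the exponential: \emph{three rounds suffice
  with a gate-independent resource of $\mathrm{poly}(E/\epsilon)$
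  modes.}  Append a Naimark ancilla of dimension $S$ to blocks 3 and
4, and store the whole space off-line as one photon shared among $DS$
modes.  Any unitary on this space is a passive
interferometer~\cite{Rec94}, a fact that also underlies
Ref.~\cite{NSY26}.  After the first round we set the interferometer
according to $\Lambda$ and $m$, and $M^{\Lambda,m}$ reduces to finding
the photon.

To find it, teleport each of the $DS$ modes by rounded CVQT with error
$\epsilon/DS$.  These Bell measurements form the second round.  Each
receiving mode is encoded off-line for the polynomially many
two-outcome POVMs ``displace by the rounded outcome and test for the
vacuum,'' again with error $\epsilon/DS$.  Now $t=1$, so
$L_t=\log_2N$ and Eq.~(\ref{eq:size}) is polynomial.  The third round
reads all these registers at once.  Each mode being tested holds at
most one photon, so the errors add up to $O(\epsilon)$.  The location
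of the photon gives the final displacement.

We now return to two rounds and allow detectors of intensity
efficiency $\nu<1$.  After rescaling, each outcome carries independent
Gaussian noise of variance $(1-\nu)/2\nu$.  In the first round this
raises the variance of the first teleportation by $(1-\nu)/\nu$, just
as in the scheme for $\mathcal{C}_3$.  In the second round it can be
corrected classically.

For this purpose, encode each qubit of the register off-line in a
concatenated Steane code~\cite{Ste96}, and store each physical qubit
in approximate Gottesman-Kitaev-Preskill code words~\cite{GKP01}.
Logical $X$ and $Z$ measurements are transversal, so there is still a
single second round.  As the peaks of the code words narrow, a binned
outcome tends to the ideal one, flipped with a probability $f$ no
greater than the probability that the noise exceeds $\sqrt\pi/2$ in
magnitude.  For $\nu\ge3/4$ the variance is at most $1/6$, giving
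$f<0.031<1/21$.  Each level of decoding replaces $f$ by at most
$21f^2$, which drives it to zero.  Choose the number of levels after
the register is fixed, and the width of the peaks last.  Then for
$\nu\ge3/4$ the protocol implements
\begin{displaymath}
  \mathcal{N}_v\circ\Lambda\circ\mathcal{N}_{v+(1-\nu)/\nu}
\end{displaymath}
with arbitrarily small error.  The noise that survives is that of the
teleportations, however nonlinear the gate may be.  This statement
assumes an accurately prepared resource, and we have not given a
fault-tolerant way to prepare it.

The results also apply to qubit schemes.  The nonlinear sign gate of
linear optics quantum computation~\cite{KLM01} is the Kerr gate
$U_{\pi/2}$ restricted to at most two photons.  It can therefore be
teleported deterministically by homodyne detection, with all heralding
confined to the preparation of $\ket\Phi$.  For abstract qubits,
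teleportation is exact and the storage in modes is unnecessary.  The
same proof then shows that every channel on $n$ qubits is implemented,
to any accuracy, by Bell measurements, one layer of $X$ and $Z$
measurements on a fixed resource, and a Pauli correction.  The
one-round argument also carries over, with Clifford gates in place of
Gaussian ones and finitely many Pauli operators in place of
displacements.  Two rounds are thus optimal for every qubit unitary
outside $\mathcal{C}_3$.  Unlike Refs.~\cite{NSY26,Cao26}, this
construction is approximate, and it does not bound the depth of the
off-line preparation.

In conclusion, the hierarchy of optical gates by rounds of homodyne
detection has only three classes: the Gaussian gates, the rest of
$\mathcal{C}_3$, and everything else.  A single adaptive choice of
local oscillator phases, followed by a displacement, is enough for any
gate, and the Kerr gate cannot be teleported in fewer rounds.  The
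resource states that prove this are far beyond experiment.  Whether
two rounds can be combined with the polynomial size that we obtained
for three, and how small the resource can be for particular gates,
remain open.

\end{document}
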